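# Adequate groups of degree up to $p^{3/2}/10$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p$. Call an element of a finite group *regular* if its order is prime to $p$, and write $H^+$ for the subgroup generated by the $p$-elements of $H$.

Let $G\le GL(V)$ be finite and irreducible, and let $W$ be a simple $kG^+$-submodule of $V$. The pair $(G,V)$ is *weakly adequate* if the regular elements of $G$ span $\operatorname{End}V$. It is *adequate*, in Thorne's sense [T], if moreover $p\nmid\dim V$ and $\operatorname{Ext}^1_G(V,V)=0$. Taylor asked whether these last two conditions imply the first. Recall that $\dim V/\dim W$ divides $[G:G^+]$, so $p\nmid\dim V$ is automatic when $\dim W<p$.

**Previous results.**

- Guralnick, Herzig, Taylor and Thorne [GHTT] proved adequacy for $\dim W\le(p-3)/2$.
- Guralnick, Herzig and Tiep [GHT1, Theorem 1.2] proved weak adequacy for $\dim W<p$. To my knowledge this is still the best general bound. Their sequel [GHT2] treats $\dim V=p$, the groups $SL_2(p^a)$, and groups of Lie type over large fields of characteristic $p$.
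- Guralnick [Gu] proved weak adequacy for $p$-solvable $G$ when $p\nmid\dim V$. Using work with Goldstein [GG], he answered Taylor's question negatively. Those examples come from the Lang–Weil theorem, and no bound on their dimension is given.

The monomial group $C_2\wr C_p$, for $p$ odd, shows that the bound $\dim W<p$ is sharp if $p$ may divide $\dim V$. We show that under Thorne's condition $p\nmid\dim V$ the range is superlinear in $p$.

Call $(G,V)$ *exceptional* if $G$ has a component $L$ with $L/Z(L)\cong PSL_2(q)$ and $p\mid q^2-1$, such that $V|_L$ has two non-isomorphic simple constituents of dimension $q\pm1$.

**Theorem A.** *Suppose that $p\nmid\dim V$ and $\dim W\le p^{3/2}/10$. If $(G,V)$ is not weakly adequate, then it is exceptional and $\operatorname{Ext}^1_G(V,V)\ne0$.*

**Corollary B.** *Suppose that $\dim W\le p^{3/2}/10$.*

1. *$(G,V)$ is adequate if and only if $p\nmid\dim V$ and $\operatorname{Ext}^1_G(V,V)=0$.*
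2. *If $p\nmid\dim V$ and $V|_{G^+}$ is homogeneous (for instance if $V$ is primitive, or $G=G^+$), then $(G,V)$ is weakly adequate.*

So Taylor's question has a positive answer in this whole range, without exceptions. As in [GHT1], there is no restriction on $G/G^+$ or on $\dim V/\dim W$. We also show that the true threshold is polynomial in $p$.

**Theorem C.** *There is an absolute constant $C$ such that, for all large $p$, some pair $(G,V)$ with $p\nmid\dim V$, $\operatorname{Ext}^1_G(V,V)=0$ and $\dim V\le p^C$ is not weakly adequate.*

Theorem A is new for $p>100$; for smaller $p$ it is contained in [GHT1]. I do not decide weak adequacy for exceptional pairs having self-extensions, and I do not extend the list of self-extensions in [GHT1, Theorem 1.3]. The proof uses the classification of finite simple groups, but no new computer calculation.

**Conventions.** We may assume $k=\overline{\mathbb F}_p$ and $p>100$. Put $d=p^{3/2}/10$. A simple module is *small* if its dimension is at most $d$ and prime to $p$. We use the following fact [GHTT, Proposition 7, Step 1 of the proof].

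> **(F)** If a finite linear group $H$ is completely reducible and its constituents have dimension at most $(p-2)/2$, then $H^+$ is a (possibly trivial) central product of quasisimple groups of Lie type in characteristic $p$.

## 2. A stability lemma

Part (a) below is the Harder–Narasimhan argument for configurations of subspaces, familiar from geometric invariant theory.

**Lemma 2.1.** *Let $V_1,V_2$ be simple modules for a finite group $\Gamma$. Let $X_i\le V_i$ be subspaces and $\mu_i=\dim X_i/\dim V_i$. Put*
$$\mathcal H=\{A\in\operatorname{Hom}_k(V_1,V_2): A(gX_1)\subseteq gX_2\text{ for all }g\in\Gamma\}.$$

*(a) If $\mu_1>\mu_2$, then $\mathcal H=0$.*

*(b) Let $\Gamma=SL_2(q)$ with $q\ge100$ and $p\nmid q$. If each $X_i$ is stable under a Borel subgroup and $\mu_1=\mu_2\in[1/3,2/3]$, then $\dim\mathcal H\le1$.*

*Proof.* For a subspace $Y\le V_i$ put
$$\delta_i(Y)=\frac1{|\Gamma|}\sum_g\dim(Y\cap gX_i)-\mu_i\dim Y .$$
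Then $\delta_i(Y+Y')+\delta_i(Y\cap Y')\ge\delta_i(Y)+\delta_i(Y')$. So the subspaces maximizing $\delta_i$ are closed under sums, intersections and the action of $\Gamma$. The largest one is a submodule, hence $0$ or $V_i$. Thus $\delta_i\le0$.

Let $A\in\mathcal H$ have kernel $K$ and image $I$. Averaging the inequality $\dim X_1\le\dim(K\cap gX_1)+\dim(I\cap gX_2)$ gives
$$(\mu_1-\mu_2)\dim I\le\delta_1(K)+\delta_2(I)\le0 .$$
This proves (a).

In case (b) we get $\delta_1(K)=\delta_2(I)=0$. It suffices to show that $\delta_i$ vanishes only at $0$ and $V_i$, since then every nonzero element of $\mathcal H$ is invertible.

Otherwise, take a minimal nonzero $Y$ with $\delta_i(Y)=0$. Then $V_i$ is a direct sum of at least two translates $Y_j$ of $Y$. Comparing average dimensions gives $gX_i=\bigoplus_j(gX_i\cap Y_j)$ for all $g$. So the algebra $\mathcal E$ of endomorphisms preserving every $gX_i$ is neither $k$ nor $\operatorname{End}V_i$. It is normalized by the irreducible group $\Gamma$, so it is semisimple.

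Now $\dim V_i\le q+1$, and nontrivial irreducible projective representations of $\Gamma$ have dimension at least $(q-1)/2$. Hence $V_i$ is not a proper tensor product, and $\mathcal E$ is not simple. Its central idempotents therefore give a system of imprimitivity. The only proper subgroups of index at most $q+1$ are the Borel subgroups, so this system consists of $q+1$ lines permuted like $\mathbb P^1(\mathbb F_q)$. The space $X_i$ is a Borel-stable sum of these lines. Thus $\dim X_i\in\{0,1,q,q+1\}$, a contradiction. ∎

## 3. Quasisimple groups

Let $L$ be quasisimple with $p\mid|L|$ and $p\nmid|Z(L)|$, and put $S=L/Z(L)$. Let $\alpha\in\operatorname{Aut}S$ be regular modulo $S$, and set
$$\Sigma_\alpha=\{x\in L:\ \alpha x\text{ is regular in }\operatorname{Aut}S\}.$$

**Proposition 3.1.** *Let $W_1,\dots,W_t$ be pairwise non-isomorphic small simple $kL$-modules. If $S=PSL_2(q)$ with $p\nmid q$, assume that the nontrivial $W_j$ are conjugate under $GL_2(q)$. Then $\Sigma_\alpha$ spans $\prod_j\operatorname{End}W_j$.*

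### 3.1 Preliminaries

We may enlarge $L$ by a central $p'$-extension so that $\alpha$ acts on $L$. We may also change $\alpha$ by an inner automorphism, which only translates $\Sigma_\alpha$. Since $p>100$, the group $S$ is not sporadic, and no exceptional Schur multiplier occurs.

Let $\mathcal F$ be the space of tuples $(A_j)$ for which the function $f(x)=\sum_j\operatorname{tr}(A_jx\mid W_j)$ vanishes on $\Sigma_\alpha$. We identify a tuple with its function. We must show that $\mathcal F=0$. Conjugation on the coset $\alpha S$ makes $\mathcal F$ an $L$-module, via
$$A_j\mapsto lA_j(l^\alpha)^{-1}.\tag{1}$$

First, **$\mathcal F^L=0$.** Indeed, let $f$ be fixed and let $x\in L$. Let $z\in L$ be the $p$-element inducing the $p$-part of $\alpha x$. Then $z$ is unipotent on $W_j$ and commutes with $A_jx$. Hence $f(x)=f(xz^{-1})=0$.

So we may discard the trivial module: if the result holds without it, then $\mathcal F$ embeds in $k$ and vanishes.

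Next we adapt the Frattini argument of [GHT1, §5]. Let $K<L$ be a self-normalizing $p'$-subgroup whose conjugacy class is invariant under all automorphisms. We may assume that $\alpha$ normalizes $K$, and then $K\subseteq\Sigma_\alpha$. Suppose that $W_j|_K=X\oplus X'$, where $X$ is simple and occurs only once in $\bigoplus_iW_i$. The span of $K$ contains $\operatorname{End}X$, so $A_jX\subseteq X'$ for every tuple in $\mathcal F$. By (1),
$$A_j(l^\alpha X)\subseteq lX'\qquad(l\in L).\tag{2}$$
By Lemma 2.1(a), **$A_j=0$ if $\dim X>\frac12\dim W_j$.**

### 3.2 Alternating groups

Let $S=A_m$, so $m\ge p$. The only nontrivial simple module of dimension less than $(m^2-5m+2)/2$ is the heart of the permutation module (see [GHT2, proof of Theorem 2.2]). So $f\in\mathcal F$ can be viewed as a function on a coset of $A_m$ in $S_m$, of the form
$$f(\pi)=c+w(\pi),\qquad w(\pi)=\sum_ia_{i,\pi(i)},\quad a_{ii}=0 .$$
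The function $w$ is additive on disjoint products. Multiply the identity, or a transposition, by a disjoint 3-cycle or double transposition. This shows that $w$ vanishes on 3-cycles and on double transpositions. Using three disjoint transpositions, it vanishes on transpositions too. Hence $a_{ij}=b_i-b_j$ for some scalars $b_i$. So $w=0$, and then $f=0$.

### 3.3 Defining characteristic

**The case $S\ne PSL_2(q)$.** By restriction of scalars, write $L=\mathbf G(\mathbb F_p)$ with $\mathbf G$ semisimple and simply connected. By Steinberg's theorem, $W_j$ extends to a simple $\mathbf G$-module with $p$-restricted highest weight $\lambda_j$. By [Pr], its set of weights is the same as in characteristic zero.

Let $\mu$ be a weight, $\beta$ a root, and $a=|\langle\mu,\beta^\vee\rangle|$. Choose a root $\gamma\ne\pm\beta$ not orthogonal to $\beta$. The $\beta$-string through $\mu$ contains $a+1$ weights, whose pairings with $\gamma^\vee$ are distinct. The $\gamma$-strings through these are disjoint and together contain at least $a^2/4$ weights. Thus $a\le2\sqrt d<(p-1)/2$. By [GHTT, Lemma 3], this bound implies that distinct weights of $\bigoplus W_j$ remain distinct on the finite torus $T$ of a Borel subgroup $B=UT$ of $L$.

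We may assume that $\alpha$ normalizes $U$ and $T$, so $T\subseteq\Sigma_\alpha$. Suppose $\mathcal F\neq0$. Among the $j$ for which $A_j$ is not identically zero on $\mathcal F$, take one with $\lambda_j$ maximal. Let $v$ be a highest weight vector of $W_j$, and let $\nu$ be the dual weight functional.

Vanishing on $T$ gives $\nu(A_jv)=0$ throughout $\mathcal F$. Applying (1) with $l\in U$ gives $\nu(lA_jv)=0$. Since $W_j^U=kv$, every nonzero $U$-submodule contains $v$. Hence $A_jv=0$. Applying (1) with arbitrary $l$ now gives $A_j=0$, a contradiction.

**The case $L=SL_2(q)$.** (For one module and $\alpha=1$, see [GHT1, GHT2].) Each $W_j$ is a twisted tensor product $\bigotimes_iL(a_i)^{(p^i)}$. By smallness, all $a_i\le p-2$, with equality for at most one $i$.

Put $u(s)=\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$. Write $\alpha=\phi\delta$, where $\delta=\operatorname{diag}(D,1)$ and $\phi$ is a field automorphism of order $e$ prime to $p$. Let $\Delta(x)$ be the discriminant of the matrix $(\phi\delta x)^e\in GL_2(q)$. If $\Delta(x)\ne0$, then $x\in\Sigma_\alpha$.

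Fix $x\notin B$. The trace of $(\phi\delta xu(s))^e$ is multilinear in the $e$ conjugates of $s$. Its top coefficient is the norm of the lower left entry of $\delta x$. So $\Delta(xu(s))$ is a nonzero polynomial in $s$ of degree at most $2(q-1)/(p-1)$, and of degree $2$ if $e=1$.

If $\mathcal F\ne0$, it contains a nonzero $f$ fixed by the $p$-group $U$. Thus $u(s)A_j=A_ju(s)^\alpha$. We claim that $f(xu(s))=0$ for all $s$.

- Suppose $e>1$. Represent both sides of $u(s)A_j=A_ju(s)^\alpha$ by polynomials in $s$ of degree less than $q$. On the left, the base-$p$ digits of the exponents are bounded by the $a_i$. On the right, they are bounded by a nontrivial cyclic shift of the $a_i$. So all digits are at most $p-3$. Hence $f(xu(s))\Delta(xu(s))$ has degree at most $q-1$. It vanishes on $\mathbb F_q$, which proves the claim.
- Suppose $e=1$ and $q>p$. The same product has degree at most $(p-2)\frac{q-1}{p-1}+2<q$, and the claim follows again.

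So for $q>p$ the function $f$ vanishes off $B$. For $b\in B$, the polynomial $f(b\,u(s)^{\mathsf T})$ has degree less than $q-1$ and vanishes for $s\ne0$. Thus $f=0$, a contradiction.

Finally let $q=p$. If $D$ is a nonsquare, then $\Delta$ never vanishes, so we may take $\alpha=1$. The component of $f$ in $\operatorname{End}L(p-2)$ is a polynomial in $u(1)-1$. Let $c$ be its constant term, with $c=0$ if this module is absent. Put $h(\tau)=(\tau^p-\tau)/(\tau^2-4)$.

The character of $L(p-2)$ is monic of degree $p-2$ in the trace. Therefore $f-c\,h\circ\operatorname{tr}$ has degree at most $p-3$ along each coset $xU$. It vanishes wherever $\Delta\ne0$, so the preceding argument shows that it is zero. Since $f(1)=0$ and $h(2)\ne0$, we get $c=0$ and $f=0$.

### 3.4 Cross characteristic, $S\ne PSL_2(q)$

The table gives an upper bound for $p$, and a lower bound for the dimension of a nontrivial simple module. The lower bound excludes the Weil modules of $SL_m(q)$, of $SU_m(q)$, and of $Sp_{2m}(q)$ with $q$ odd.

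These bounds are weakened forms of the Landazuri–Seitz bounds [KL, Table 5.3.A] and of the gap theorems [GT, Theorem 1.1], [HM, Theorem 16] and [GMST, Theorems 2.1 and 2.7]. The gap theorems are collected in [GHT2, proof of Theorem 2.2]. The small exceptions to these results have no prime divisor above $100$.

| $S$, defined over $\mathbb F_q$ | $p$ at most | dimension at least |
|---|---|---|
| $PSL_m,\ PSU_m$ $(m=3,4)$; $\Omega_7,\ P\Omega_8^+,\ G_2$ | $q^2+q+1$ | $(q-1)^3/3$ |
| ${}^2D_4,\ {}^3D_4$, when $p\le q^2+q+1$ | $q^2+q+1$ | $(q-1)^3/3$ |
| $PSL_m,\ PSU_m$ $(m\ge5)$ | $2q^{m-1}$ | $q^{2m-4}/3$ |
| $PSp_{2m}$ $(m\ge2)$ | $q^m+1$ | $q^{2m-1}/8$ |
| $\Omega_{2m+1}$ $(m\ge4,\ q$ odd$)$ | $q^m+1$ | $q^{2m-2}/2$ |
| $P\Omega^\pm_{10}$ | $2q^4$ | $q^7/2$ |
| $P\Omega^\pm_{2m}$ $(m\ge6)$ | $q^m+1$ | $q^{2m-3}/2$ |
| ${}^2B_2,\ {}^2G_2$ $(l=1)$; ${}^2F_4$ $(l=2)$; $F_4$ $(l=4)$; ${}^2E_6$ $(l=6)$; $E_l$ | $2q^l$ | $q^{3l/2}/2$ |

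In each row the last entry exceeds $d$, because $p>100$.

Now let $S={}^2D_4(q)$ with $p\mid q^4+1$, or $S={}^3D_4(q)$ with $p\mid q^4-q^2+1$. Then $q\ge4$ and $d<q^6/9$. We show that there is no nontrivial small module.

By [HM, Proposition 1], Brauer degrees in the blocks attached to a semisimple $p'$-element $s$ of the dual group $L^*$ are divisible by $[L^*:C_{L^*}(s)]_{q'}$. If $s\ne1$, its connected centralizer has at most six positive roots, and there are at most two rational components. So this index is at least $0.93q^{16}/(2(5/4)^4q^{10})>d$.

The Sylow $p$-subgroups are cyclic. So in a unipotent block of positive defect, each irreducible Brauer character is a signed sum of distinct non-exceptional characters. These are the unipotent characters of $p'$-degree [Ca, §§13.8–13.9], of degrees
$$1,\ q^2(q^4+q^2+1),\ q^6(q^4+q^2+1),\ q^{12}\qquad\text{or}\qquad 1,\ \tfrac12q^3(q^3\pm1)^2,\ q^{12}.$$
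Every positive signed sum other than $1$ exceeds $q^6$.

Thus only Weil modules remain. They have dimension at least $(q^2-1)/2$, so smallness forces $p\nmid q^2-1$. For each family we find $K$ as in §3.1 and $Z\lhd K$ such that the $K$-modules $X_j=[W_j,Z]$ are simple, pairwise non-isomorphic, and of dimension greater than $\frac12\dim W_j$. As $W_j=X_j\oplus W_j^Z$, this suffices.

**$Sp_{2m}(q)$.** Let $K$ be a Borel subgroup and $Z$ the highest root subgroup. In the Schrödinger model, $Z$ acts on functions of $v\in\mathbb F_q^m$ by $\psi(sv_1^2)$, where $\psi$ is a nontrivial additive character. So $X_j$ is a sum of $(q-1)/2$ eigenspaces of dimension $q^{m-1}$. These are simple for the Heisenberg group $q^{1+2(m-1)}$, and the torus permutes them transitively. The four modules $X_j$ are distinguished by their $Z$-spectra and the action of $-1$. Finally $(q-1)q^{m-1}>(q^m+1)/2\ge\dim W_j$.

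**$SU_m(q)$.** Choose $K$ and $Z$ in the same way. The Weil modules are the nontrivial constituents of the reductions of
$$\zeta_\chi(g)=\frac{(-1)^m}{q+1}\sum_{t^{q+1}=1}\chi(t)(-q)^{\dim\ker(g-t)},$$
where $\chi$ runs over the characters of $\mu_{q+1}$. Each nontrivial character of $Z$ occurs in $\zeta_\chi$ with multiplicity $q^{m-2}$. As before, the Heisenberg group and the torus show that the sum $X_\chi$ of these eigenspaces is simple. Its dimension $(q-1)q^{m-2}$ exceeds $\zeta_\chi(1)/2$.

For $t\in\mu_{q+1}$, take $g=\operatorname{diag}(t,\dots,t)$ in the torus, where only the first and last entries are prescribed. For $1\ne z\in Z$, the character value of $g$ on $X_\chi$ is $\frac{q-1}q(\zeta_\chi(g)-\zeta_\chi(gz))$. This is $\chi(t)$ times a nonzero number independent of $\chi$. So the $X_\chi$ are distinct.

**$SL_m(q)$.** Put $i=1$ if $q\ge4$ and $i=2$ otherwise; then $m>2i$. Let $K$ be the parabolic subgroup with block sizes $(i,1,\dots,1,i)$, and let $Z$ be its upper right $i\times i$ corner. The Weil modules are the nontrivial constituents of the spaces $I_\chi$ of functions on $\mathbb F_q^m\setminus0$ with $h(tv)=\chi(t)h(v)$.

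Write $v=(a,b,c)$, with blocks of sizes $i,\,m-2i,\,i$, and take the Fourier transform in $a$. Then $X_\chi=[I_\chi,Z]$ has one $Z$-eigenspace for each rank-one character of $Z$. Each eigenspace is the space of functions of $b$. The unipotent radical of $K$ acts on it by all translations and all multiplications by characters, hence irreducibly. The group $K$ permutes the eigenspaces transitively. Thus $X_\chi$ is simple, of dimension
$$\frac{(q^i-1)^2q^{m-2i}}{q-1}>\frac9{16}\dim I_\chi .$$
A diagonal element whose two outer blocks are $tI_i$ acts on an eigenspace as $\chi(t)^{-1}$ times an operator independent of $\chi$. By Schur's lemma, the $X_\chi$ are distinct.

### 3.5 Cross characteristic, $L=SL_2(q)$

We use the standard list of simple modules [Bo]. Note that $100\le q\le2d+1$.

Suppose that $\alpha$ is not inner-diagonal. If some $\alpha x$ centralized an element of order $p$, the trace of that element would lie in a proper subfield. This would give $p\le\sqrt q+1$, which is impossible. Hence
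$$\Sigma_\alpha=L\quad\text{if }\alpha\notin PGL_2(q).\tag{3}$$
So we may assume that $\alpha=\delta=\operatorname{diag}(D,1)$, where $D=1$ or $D$ is a nonsquare.

**The case $p\mid q+1$.** The Borel subgroup $K$ is a $p'$-group. The $W_j$ have dimension $q-1$ or $(q-1)/2$. Either they restrict to distinct simple $K$-modules, or there is just one, and it is the sum of two distinct simple $K$-modules of equal dimension. In the first case we are done. In the second, (2) and Lemma 2.1(b) give $\dim\mathcal F\le1$. As $L$ is perfect, $\mathcal F=\mathcal F^L=0$.

**The case $p\mid q-1$.** Enlarge $\{W_j\}$ to a full $GL_2(q)$-orbit. Then $R=\bigoplus W_j$ extends to a simple $GL_2(q)$-module of dimension $q$ or $q+1$. We may take it to be a direct summand of the module spanned by symbols $[v]$, for $0\ne v\in\mathbb F_q^2$, with relations $[tv]=\chi(t)[v]$.

Let $B$ now be the Borel subgroup of $GL_2(q)$, and let $\epsilon$ be the projection onto $R^U$. The $B$-module $[R,U]$ is simple and contains each nontrivial character of $U$ once. The module $R^U$ is a sum of linear characters.

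Put $g=\delta x$, and view $f\in\mathcal F$ as a function $\operatorname{tr}(Ag)$ on $\{\det g=D\}$. Here $A$ is unique if it is taken in the span of the elements of determinant $D^{-1}$. The function vanishes whenever $g$ is regular in $PGL_2(q)$. In particular, it is supported on matrices with two distinct eigenvalues in $\mathbb F_q$. The group $PGL_2(q)$ acts on $\mathcal F$ by conjugation.

*Step 1: $\mathcal F^B=0$, and $\mathcal F^U=0$ if $D=1$.*

Write $g=g_0z$, where $z\in L$ is a $p$-element commuting with $g$, and $g_0$ is projectively regular.

Suppose that $D=1$ and that $A$ commutes with $U$. Then $f|_U=0$ forces $A=\epsilon A\epsilon$, so $f$ is constant on the cosets $gU$. If $g\notin B$, the coset contains an element of trace zero, which is regular. If $g\in B$, then $f(g)=f(g_0)$. So $f=0$.

Suppose that $D$ is a nonsquare and that $A$ commutes with $B$. Then $A=a+\epsilon A_0\epsilon$ with $a\in k$. For $g\in B$ we again have $f(g)=f(g_0)=0$. For $g\notin B$, the coset $gU$ contains a conjugate $g'$ of $g_0$, and $f(g)=f(g')=0$.

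*Step 2: $q$ even.*

Here $D=1$. The map $A\mapsto\epsilon A\epsilon$ is $U$-invariant, so it vanishes on $\mathcal F$ by Step 1. Let $\epsilon_y$, for $y\in\mathbb P^1(\mathbb F_q)$, be the conjugates of $\epsilon$. Their sum is a scalar, and taking traces shows that it equals $2$.

Every element in the support of $f$ fixes exactly two points. The Schur relations for $L$ and for the stabilizers $L_y$, reduced modulo $p$, therefore give
$$0=2\sum_{g\in L}f(g)g^{-1}=\sum_y\sum_{g\in L_y}f(g)g^{-1}=q\sum_y(1-\epsilon_y)A(1-\epsilon_y)=q(q-3)A .$$
Thus $A=0$.

*Step 3: $q$ odd.*

We use the following standard properties of the Weil representation [Gé]. For a nondegenerate quadratic space $(N,Q)$ over $\mathbb F_q$, a second copy $\Gamma$ of $SL_2(q)$ acts on the space $\mathcal S(N)$ of functions $N\to k$, commuting with $O(N)$.

- The element $u(s)$ multiplies by $\psi(sQ)$.
- The element $\operatorname{diag}(t,t^{-1})$ sends $h(y)$ to $\eta(t)^{\dim N}h(ty)$, where $\eta$ is the quadratic character.
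- The Weyl element acts by a multiple of the Fourier transform.
- Orthogonal sums give tensor products, and a hyperbolic plane gives the permutation module $k[\mathbb F_q^2]$.
- For an isotropic line $\ell$, inflation and extension by zero embed $\mathcal S(\ell^\perp/\ell)$ in $\mathcal S(N)$.

For a $\Gamma$-module $\sigma$ and $a\in\mathbb F_q$, let $\sigma[a]$ be the sum of the $U$-eigenspaces with characters $\psi(at^2s)$, $t\ne0$. It is Borel-stable, and $\sigma\mapsto\sigma[a]$ is exact.

Take $(N,Q)=(M_2(\mathbb F_q),\det)$. Splitting into trace-zero matrices and scalars gives $\mathcal S(N)=\mathcal S_0\otimes\mathcal S_1$. Suppose that $\mathcal F\neq0$, and let $\tau\subseteq\mathcal F$ be a simple $PGL_2(q)$-submodule. By Step 1, $\tau$ is neither $k$ nor the Steinberg module $\mathrm{St}$.

Take $0\ne f\in\tau$ and extend it by zero to $N$. A matrix with trace-zero part $y$ has distinct rational eigenvalues exactly when $-\det y$ is a nonzero square. Singular matrices have rational eigenvalues. Hence
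$$f\in\mathcal S_0[-1]\otimes\mathcal S_1,\qquad \mathcal S(N)[0]\subseteq(\mathcal S_0[-1]+\mathcal S_0[0])\otimes\mathcal S_1.\tag{4}$$

*(i) The function $f$ generates a simple $\Gamma$-module $\pi$. The space $\pi[D]$ has dimension $(q-1)/2$ and is spanned by the torus translates of $f$.*

Indeed, $f$ is the $\psi(Ds)$-component of a sum $\tilde f$ of functions $g\mapsto h(gv)$, where $h(tv)=\chi(t)h(v)$ and $h(0)=0$. Each summand is invariant under translation by the maximal isotropic space $\{g:gv=0\}$. So the Fourier transform of $\tilde f$ is supported on singular matrices, and it is homogeneous. Thus $\tilde f$ generates a quotient of a principal series module of $\Gamma$. As $p\mid q-1$, such a module is semisimple. It contains each nontrivial character of $U$ once, and (i) follows.

Let $\mathcal S_\tau$ be the sum of the $PGL_2(q)$-submodules of $\mathcal S_0$ isomorphic to $\tau$. It is $\Gamma$-stable, and $\pi\subseteq\mathcal S_\tau\otimes\mathcal S_1$.

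*(ii) Every $\Gamma$-composition factor $\sigma$ of $\mathcal S_\tau$ satisfies $2\dim\sigma[-1]+\dim\sigma[0]\le\dim\sigma$.*

The only simple modules violating this inequality are the even and odd parts $\xi^\pm$ of $\xi=\mathcal S(\mathbb F_q,-x^2)$.

Suppose that $\xi^+$ occurs. The torus acts on the line $\xi^+[0]$ by $\eta$. So $\mathcal S_\tau$ contains a nonzero function supported on nilpotent matrices and invariant under scaling by $O_{p'}(\mathbb F_q^\times)$. The space of all such functions has the same $PGL_2(q)$-composition factors, up to multiplicity, as $k[\mathbb P^1]=k\oplus\mathrm{St}$. This is a contradiction.

Suppose that $\xi^-$ occurs. It is projective, so $\operatorname{Hom}_\Gamma(\xi^-,\mathcal S_0)$ contains $\tau$. Since $\mathcal S_0\cong k[\mathbb F_q^2]\otimes\xi=\xi\oplus\operatorname{Ind}_U^\Gamma\xi$, this Hom space has dimension $1+(q-1)=q$. It contains the embedding attached to the line of strictly upper triangular matrices. That embedding is fixed by $B$ but not by $PGL_2(q)$. So the Hom space is $\mathrm{St}$, again a contradiction. This proves (ii).

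A composition series of $\mathcal S_\tau$ now gives an embedding $\Phi:\pi\to\sigma\otimes\mathcal S_1$ for some composition factor $\sigma$. For $\lambda\in\mathcal S_1^*$ put $\Phi_\lambda=(1\otimes\lambda)\Phi$. By (4) and (i), for all $g\in\Gamma$,
$$\Phi_\lambda(g\pi[D])\subseteq g\sigma[-1],\qquad \Phi_\lambda\big(g(\pi[D]+\pi[0])\big)\subseteq g(\sigma[-1]+\sigma[0]).$$

The relative dimensions of the two subspaces of $\pi$ add up to at least $1$. By (ii), those of the two subspaces of $\sigma$ add up to at most $1$. Lemma 2.1(a) forces equality throughout. In particular, $\pi[D]$ and $\sigma[-1]$ have the same relative dimension, and it lies in $[1/3,1/2]$.

By Lemma 2.1(b), the equivariant map $\lambda\mapsto\Phi_\lambda$ has one-dimensional image. But the composition factors of $\mathcal S_1^*$ have dimension $(q\pm1)/2$. This contradiction completes the proof of Proposition 3.1. ∎

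## 4. Subgroups of small index

**Lemma 4.1.** *Let $S$ be a nonabelian simple group of order divisible by $p$. Let $Y$ be a proper subgroup of index $n\le d$, with $p\nmid n$. Then:*

- *$p\nmid|\operatorname{Out}S|$;*
- *$Y^+$ has no simple quotient of Lie type in characteristic $p$;*
- *every coset of $Y^+$ in $\operatorname{Aut}S$ contains a regular element.*

*Proof.* If $S=A_m$, then $n<\binom m2$, so $Y=Y^+=A_{m-1}$ by [DM, Theorem 5.2A]. Every coset in $S_m$ contains an involution.

Otherwise $S$ is of Lie type. We use the minimal permutation degrees in [GMPS, Table 4]. In characteristic $p$ they leave only $PSL_2(p)$.

In cross characteristic, apply the table in §3.4 to a composition factor of the permutation module. This leaves the linear, unitary and odd-characteristic symplectic groups, ${}^2D_4$ and ${}^3D_4$. For the unitary and symplectic groups, the minimal permutation degree exceeds the last entry of that table. For ${}^2D_4$ and ${}^3D_4$ it exceeds $q^6$. So $S=PSL_m(q)$.

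We claim that $Y$ lies in the stabilizer $P$ of a point or a hyperplane.

- For $m=2$ and $m=3$, the classical lists of subgroups show that non-parabolic maximal subgroups have index greater than $q^{3/2}/2$ and $q^3$ respectively.
- For $m=4$, every proper subgroup has index greater than $q^3>d$.
- For $m\ge5$, we have $n<q^{2m-4}/3$, so $|Y|>q^{m^2-2m+2}$. By the theorems of Aschbacher and Liebeck [KL, Chapter 4 and Theorem 5.2.4], irreducible maximal subgroups have order at most $\max(q^{3m},q^{m(m+1)/2})$. The other maximal parabolic subgroups have index greater than $q^{2m-4}$.

Now $[P:Y]\le d/p<p$, so $Y^+=P^+$. If $m=2$, this group is $U\,O_p(T)$. If $m\ge3$, then $p\nmid q^2-1$, and it is $q^{m-1}{:}SL_{m-1}(q)$. Since $q^{m-1}\le d$, the prime $p$ divides neither $m!$ nor $|\operatorname{Out}S|$. This gives the first two assertions.

Let $\mathcal N$ be generated by the monomial matrices and the field and graph automorphisms. Then $\operatorname{Aut}S=U\mathcal NU$, and $O_p(T)$ is a normal Sylow $p$-subgroup of $\mathcal N$. Both $U$ and $O_p(T)$ lie in $Y^+$. Given $\alpha=u\nu u'$, choose $t\in O_p(T)$ with $\nu t$ regular. Then $u\nu tu^{-1}$ is a regular element of $\alpha Y^+$. ∎

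## 5. Proof of Theorem A

Let $\mathcal M$ be the span of the regular elements of $G$. Note that $O_p(G)=1$. By Clifford's theorem, the constituents of $V$ under any subnormal subgroup of $G^+$ are small.

### 5.1 Products of components

**Lemma 5.1.** *Let $\prod S_j\lhd\Gamma$ be a product of nonabelian simple groups, and let $g\in\Gamma$ be regular modulo this product. Let $J$ index representatives of the $\langle g\rangle$-orbits on the factors. Let $l_j$ be the orbit lengths, and let $\alpha_j\in\operatorname{Aut}S_j$ be induced by $g^{l_j}$. For $x_j\in S_j$, the element $h=g\prod_{j\in J}x_j$ is regular if and only if every $\alpha_jx_j$ is regular.*

*Proof.* The $l_j$ are prime to $p$, and $h^{l_j}$ induces $\alpha_jx_j$ on $S_j$. The $p$-part of $h$ lies in $\prod S_j$ and commutes with $h$. So it is trivial exactly when it centralizes every $S_j$ with $j\in J$. ∎

**Corollary 5.2.** *Let $E\lhd G$ be a product of components of order divisible by $p$. Suppose that the constituents of $V$ under each of them satisfy the hypotheses of Proposition 3.1. Then $\mathcal M$ contains every $g$ that is regular modulo $E$.*

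*Proof.* Apply Lemma 5.1 to $G/Z(E)$. For each $j\in J$, write $1\in\operatorname{End}V$ as a linear combination of elements of $\Sigma_{\alpha_j}$. Multiply $g$ by all these expressions. ∎

Suppose that $L$ is a component of type $PSL_2(q)$ with $p\mid q^2-1$. Let $L=L_1,\dots,L_m$ be its conjugates. Nontrivial simple $L$-modules have dimension at least $(p-2)/2>\sqrt d$. So exactly one $L_j$ acts nontrivially on each simple constituent of $V$ under $L_1\cdots L_m$. Thus
$$V=\bigoplus_jV_j,\qquad V_j=[V,L_j],\tag{5}$$
and $V_1$ is a simple $N_G(L)$-module. The constituents of $V_1|_L$ therefore have equal dimension. If $(G,V)$ is not exceptional, they are conjugate under $GL_2(q)$. Hence, for non-exceptional pairs, Corollary 5.2 applies to all components of order divisible by $p$.

### 5.2 Non-exceptional pairs

We prove weak adequacy by induction on $\mu(G)=|G^+/O_{p'}(G^+)|$.

**Reduction.** Let $E$ be the product of the components of order divisible by $p$, and put $N=O_{p'}(G^+)E$. By Corollary 5.2, $\mathcal M$ contains $gN$ for every regular $g$.

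Write $V=\bigoplus_{\omega\in\Omega}\theta_\omega\otimes P_\omega$, where the $\theta_\omega$ are the distinct simple $N$-constituents. An element $g$ acts on the $\omega$-summand as $a_\omega(g)\otimes b_\omega(g)$, where $b_\omega(g):P_\omega\to P_{g\omega}$ is defined up to a scalar.

Fix bases of the $P_\omega$. Let $G'$ be the group of all operators $\bigoplus_\omega b_\omega(g)$ on $V'=\bigoplus P_\omega$ whose blocks have determinant $\pm1$. The block-scalar operators in $G'$ form a normal abelian $p'$-subgroup $C$. It acts on the $P_\omega$ by distinct characters. By Clifford theory $G'$ is irreducible, and $G'/C$ is a quotient of $G/N$.

The span of $N$ is $\prod\operatorname{End}\theta_\omega$. So for regular $g$, the space $\mathcal M$ contains $\operatorname{Hom}(\theta_\omega,\theta_{g\omega})\otimes b_\omega(g)$. Regular elements of $G'/C$ lift to regular elements of $G$. Hence **it suffices to show that $(G',V')$ is weakly adequate.**

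Let $H=(G'/C)^+$, which is a quotient of $G^+/N$. Let $n$ be the length of its orbits on $\Omega$. Let $u$ be the dimension of the simple constituents of $P_\omega$ under the preimage of $H_\omega$. Then
$$\dim W=n\,u\dim\theta_\omega .\tag{6}$$
Also $\dim V'$ divides $\dim V$. So $(G',V')$ satisfies the hypotheses of Theorem A.

**The new pair is not exceptional.** A component of $G'$ centralizes $C$, so it preserves each $P_\omega$. An exceptional component would give $u\ge p-2$, and so $n\dim\theta_\omega<\sqrt p$. As $G^+$ is generated by $p$-elements, this forces $n=1$.

By (F), the image of $G^+$ in $PGL(\theta_\omega)$ is then a product of simple groups of Lie type in characteristic $p$. The image of $N$ is normal and irreducible, so it is the whole product. This holds for every $\omega$. Consequently $O_{p'}(G^+)$ is central in $G^+$, and $G^+$ induces inner automorphisms on each component in $E$. The generalized Fitting subgroup contains its own centralizer, so $G^+=N$. Then $G'$ is a $p'$-group, a contradiction.

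**The remaining case.** If $\mu(G')<\mu(G)$, induction applies. This is the case whenever $E\ne1$. Applying the same observation to $G'$, we may assume that $\mu(G')=\mu(G)$ and that $G'$ has no component of order divisible by $p$. In particular, $O_{p'}(H)=1$. By Burnside's theorem we may also assume that $H\ne1$.

The group $H$ acts faithfully on $\Omega$. Indeed, the preimage in $G'$ of the kernel centralizes $C$. A minimal subnormal subgroup of the kernel would thus give a nontrivial subnormal $p$-subgroup of $G'$, or a component of order divisible by $p$.

Hence $p<n\le d$ and $u<\sqrt p$. Since $p\nmid n$, we have $O_p(H)=1$. So the socle of $H$ is a product of nonabelian simple groups $S_j$ of order divisible by $p$.

Consider a transitive group of degree less than $p^2$ that is generated by $p$-elements. A nontrivial normal subgroup generated by $p$-elements has fewer than $p$ orbits, so it is transitive. Applying this twice shows that on each $H$-orbit the socle is transitive, and each $S_j$ is either trivial or transitive. Two commuting transitive groups act freely, which is impossible here because $p\nmid n$. So exactly one $S_j$ acts nontrivially on each orbit. Therefore $H$ normalizes every $S_j$, and Lemma 4.1 gives $H=\prod S_j$.

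Fix $g\in G'$ and $\omega\in\Omega$, and let $e_\omega$ be the projection onto $P_\omega$. Take $J$ and the $\alpha_j$ as in Lemma 5.1 for $gC$. We claim that for each $j\in J$, the operator $e_\omega$ is a linear combination of operators $xe_\omega$, where $xC\in(S_j)_\omega$ and $\alpha_jx$ is regular. Note that $(S_j)_\omega$ is subnormal in $(G'/C)_\omega$, so (F) applies to its preimage acting on $P_\omega$.

- Suppose that $S_j$ moves $\omega$, and put $Y=(S_j)_\omega$. By (F) and Lemma 4.1, the preimage of $Y^+$ acts on $P_\omega$ by scalars. The coset $\alpha_jY^+$ contains a regular element, which gives the claim.
- Suppose that $S_j$ fixes $\omega$. By (F), its preimage acts either by scalars, or by scalars times a quasisimple group of Lie type in characteristic $p$. The claim is immediate in the first case and follows from Proposition 3.1 in the second.

Multiplying these expressions and using Lemma 5.1, we write $ge_\omega$ as a combination of operators $he_\omega$ with $h$ regular. The projection $e_\omega$ lies in the span of $C$, and $hC$ consists of regular elements. So $ge_\omega$ lies in the span of the regular elements. Hence $(G',V')$ is weakly adequate.

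### 5.3 Exceptional pairs

Let $L$ be an exceptional component, and keep the notation of (5). Put $E_1=L_1\cdots L_m$ and $G_1=N_G(L)$. Let $G_0\lhd G_1$ be the subgroup inducing inner-diagonal automorphisms on $L$. Since $q\le d+1$, we have $p\nmid|\operatorname{Out}L|$. So $G_1/G_0$ is a cyclic $p'$-group.

The $G^+$-orbits on the $L_j$ have length at most $d/(p-2)<p$, so they are trivial. Thus $G^+=E_1C_{G^+}(E_1)$, and the constituents of the second factor have dimension less than $\sqrt p$. By (F),
$$G^+=E_1E_2,\tag{7}$$
where $E_2\lhd G$ is a product of components of Lie type in characteristic $p$. By Corollary 5.2, $\mathcal M$ contains every element that is regular modulo $E_2$. Let $e$ be the projection onto $V_1$.

*Claim: $ge\in\mathcal M$ for every $g\notin G_0$.*

We prove the claim for the whole coset $gE_1$, so we may assume that $g$ is regular modulo $E_2$. Let $\alpha\in\operatorname{Aut}L$ be induced by the least positive power of $g$ that normalizes $L$. By Lemma 5.1, $gx\in\mathcal M$ for all $x\in\Sigma_\alpha$.

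Let $\varphi$ be a linear functional vanishing on $\mathcal M$, and put $f(x)=\varphi(gxe)$ for $x\in L$. Since $V_1|_L$ has no trivial constituent, it suffices to show that $f$ is constant.

If $g\in G_1$, then $\Sigma_\alpha=L$ by (3). As $gx=gxe+g(1-e)$, the function $f$ is constant.

If $g\notin G_1$, take $x\in\Sigma_\alpha$ and $z\in L$. Then $\mathcal M$ contains
$$z^{-1}gxz=gxze+g(z^{-1})^g(1-e).$$
Since $1\in\Sigma_\alpha$, we get $f(xz)=f(z)$. The set $\Sigma_\alpha$ generates $L$: it contains all regular elements if $\alpha=1$, and it contains all $(l^\alpha)^{-1}l$ in general. So again $f$ is constant, and the claim follows.

Now suppose that $\mathcal M\ne\operatorname{End}V$. By the claim and conjugation, $G_1\setminus G_0$ does not span $\operatorname{End}V_1$. So some nonzero matrix coefficient of $V_1$ is supported on $G_0$. It follows that $V_1\cong V_1\otimes\lambda$ for every linear character $\lambda$ of $G_1/G_0$. Hence $V=\operatorname{Ind}_{G_0}^GV_0$ for some simple $G_0$-module $V_0$. By Shapiro's lemma, $\operatorname{Ext}^1_{G_0}(V_0,V_0)$ is a direct summand of $\operatorname{Ext}^1_G(V,V)$.

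The restriction $V_0|_L$ is a multiple of one simple module $R$ of dimension $q\pm1$, and the multiplicity is prime to $p$. So $\operatorname{End}R$ is a $G_0$-direct summand of $\operatorname{End}V_0$. The group $G_0$ acts on it through $PSL_2(q)$ or $PGL_2(q)$.

The module $R$ extends to $GL_2(q)/O_p(Z(GL_2(q)))$, which has cyclic Sylow $p$-subgroups. The extension has at least two non-isomorphic lifts to characteristic zero, obtained by changing the $p$-part of its torus character. A simple module in a block of cyclic defect with two such lifts has a nonsplit self-extension [GHT1, Lemma 7.1]. So $H^1(PGL_2(q),\operatorname{End}R)\ne0$.

Restriction to $PSL_2(q)$ and inflation to $G_0$ are injective on $H^1$. Therefore $\operatorname{Ext}^1_G(V,V)\ne0$. This proves Theorem A. ∎

*Proof of Corollary B.* Part 1 is immediate. For part 2, note that in an exceptional pair every simple $G^+$-module is homogeneous over $L$, by (7). So $V|_{G^+}$ cannot be homogeneous. ∎

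## 6. Proof of Theorem C

As in [GG] and [Gu, §5], we find a coset of a dihedral subgroup of order $2p$ that contains no regular element. The new point is a choice of cosets for which two moment estimates suffice.

By Linnik's theorem, there is a prime $q\le p^{O(1)}$ with $q\equiv-1\pmod{12}$ and $q\equiv1+p+p^5\pmod{p^6}$. Then $q>p^5$, and $p$ divides $q-1$ exactly once.

Let $\beta\in\mathbb F_{q^2}$ be a primitive 12th root of unity, and put $\rho=(1-\beta)/(1+\beta)$. Then $\rho^q=-\rho$, so $\rho^2$ is a nonsquare in $\mathbb F_q$. For $x\in\mathbb F_q^\times$, an element of $SL_2(q^2)$ with trace $(1+\beta)x+(1-\beta)/x$ has eigenvalues $y^{\pm1}$, where
$$y=\frac{1+\beta}{2x}\Big(x^2+\rho+\sqrt{h(x)}\Big)\in\mathbb F_{q^2},\qquad h(x)=(x^2-1)(x^2-\rho^2).$$

Call $x$ *bad* if $y$ has order prime to $p$. Equivalently, $y^{q+1}$ is a $p$th power in $\mathbb F_q^\times$. Put $c=(1+\beta)^{q+1}/4$. For $v\in\mathbb F_q$, direct calculation gives
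$$y^{q+1}=\begin{cases}F_1=c\,(2x^2-1-\rho^2+2v)&\text{if }h(x)=v^2,\\ F_2=c\,\big(1+\rho^2-2\rho^2(1+v)/x^2\big)&\text{if }h(x)=\rho^2v^2.\end{cases}$$
On the corresponding genus-one curves, each $F_i$ has one double zero and one double pole. These are the two points above $x=\infty$ for $F_1$, and the two points above $x=0$ for $F_2$.

For $1\ne\zeta\in\mu_p$, the polynomials $h(x)$ and $h(\zeta x)$ are coprime. So the four fibre products of the curves for $x$ and for $\zeta x$ are geometrically irreducible of bounded genus. On them, $F_i(x,v)^aF_j(\zeta x,v')^b$ has orders $\pm2a\pm2b$ if $i=j$, and orders $\pm2a,\pm2b$ if $i\ne j$. So this function is geometrically a $p$th power only if $p$ divides both $a$ and $b$. Weil's bound for character sums gives, with absolute implied constants,
$$\#\{x\text{ bad}\}=q/p+O(\sqrt q),\qquad \#\{x:\ x\text{ and }\zeta x\text{ bad}\}=q/p^2+O(\sqrt q).$$

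Let $b(x)$ be the number of bad elements in $x\mu_p$. Averaging over $x$,
$$\mathbb E\,b=1+O(p/\sqrt q),\qquad \mathbb E\,b(b-1)=1-1/p+O(p^2/\sqrt q).$$
If $b\ge1$ everywhere, then $b(b-1)\le p(b-1)$. This gives $1-1/p=O(p^2/\sqrt q)=O(p^{-1/2})$, which is false for large $p$. So some coset $x\mu_p$ has no bad element.

Put $a_1=(1+\beta)x$ and $d_1=(1-\beta)/x$. Repeat the construction with $\beta^{-1}$ in place of $\beta$ to obtain $a_2$ and $d_2$. Then $a_1d_1+a_2d_2=2-\beta^2-\beta^{-2}=1$, so
$$g=\begin{pmatrix}a_1&a_2\\-d_2&d_1\end{pmatrix}\in SL_2(q^2).$$

Let $Y\le S=PSL_2(q^2)$ be the dihedral group of order $2p$ generated by the Weyl element and the matrices $\operatorname{diag}(\zeta,\zeta^{-1})$ with $\zeta\in\mu_p$. The traces occurring in $gY$ are $\pm(a_i\zeta+d_i\zeta^{-1})$. So $gY$ contains no regular element. The index of $Y$ is prime to $p$ and less than $q^6$.

Let $G=\{\pm1\}^{S/Y}\rtimes S$ act monomially on $V=k[S/Y]$. This action is irreducible. The matrix entry in position $(gY,Y)$ vanishes on all regular elements, so $(G,V)$ is not weakly adequate. Finally,
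$$\operatorname{Ext}^1_G(V,V)=H^1(S,k[S/Y])=\operatorname{Hom}(Y,k)=0.\qquad∎$$
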